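\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\BD{\mathbb D}
\def\calH{\mathcal H}
\def\calL{\mathcal L}
\def\calN{\mathcal N}
\def\Hi{\mathcal H_{\mathrm{int}}}
\def\Hn{\mathcal H_{\mathrm{naiv}}}
\def\sL{\mathsf L}
\def\sM{\mathsf M}
\def\se{\mathsf e}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\z{\zeta}
\def\s{\sigma}
\def\th{\theta}
\def\ve{\varepsilon}
\def\vphi{\varphi}
\def\om{\omega}
\def\Om{\Omega}
\def\dR{\mathrm{dR}}
\def\gr{\operatorname{gr}}
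\def\tr{\operatorname{tr}}
\def\per{\operatorname{per}}
\def\rk{\operatorname{rk}}
\def\Spec{\operatorname{Spec}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Integral classes in Habiro cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Wheeler defined the naive Habiro cohomology of a smooth proper
family and constructed a class in it from a hypergeometric motive. We show that,
after inverting finitely many primes, two conditions on Taylor coefficients cut
out of the naive cohomology a finite projective module over the Habiro ring,
whose rank is the Betti number. This holds for every smooth proper family. For
every hypergeometric motive we give an explicit $q$-hypergeometric basis of this
module, which contains the class of Garoufalidis and Wheeler up to a Tate twist.
We also prove that the denominators grow logarithmically, and that the exact rate
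is given by the smallest slope of Frobenius.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

\subsection{Three questions}

Let $R$ be an \'etale $\BZ[\lambda]$-algebra, where $\lambda$ is a finite list of
variables, and let $B=\Spec R$. Habiro cohomology attaches to a smooth proper
family $X/B$ a module of finite rank over the Habiro ring $\calH_R$
of~\cite{GSWZ}. Wagner~\cite{Wagner} built such a theory from the $q$-de Rham
complex, but its elements are hard to write down. Garoufalidis and
Wheeler~\cite{GW} started from the elements. They defined a module
$\Hn^n(X/B)$ of collections of power series at roots of unity, and their main
theorem~\cite[Thm.~1.5]{GW} turns Heine's series ${}_{n+1}\phi_n$ into an element
$\om_q$ of this module for a hypergeometric family.

That theorem leaves three questions open. First, $\Hn^n(X/B)$ is a $\BQ$-vector
space, so it cannot itself be the expected module of finite rank. Which of its
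elements should count as integral, and do enough of them exist when the family is
not hypergeometric? Second, how much of the cohomology do the $q$-hypergeometric
classes account for? Third, the denominators of $\om_q$ were observed to grow
logarithmically. Is this true, and at what rate? We answer all three.

\subsection{A definition}

We use roots of unity with $\z_{mm'}=\z_m\z_{m'}$ for coprime $m,m'$ and
$\z_{p^k}^p=\z_{p^{k-1}}$. For an $R$-module $V$ put
\[
R_m=R\otimes_{\BZ[\lambda]}\BZ[t]\otimes\BZ[\z_m]\quad(\lambda=t^m),
\qquad V_m=V\otimes_RR_m .
\]
A prime $p$ is \emph{good} if it is not invertible in $R$, and a hat denotes
$p$-adic completion. The Frobenius lift of $\widehat R$ with
$\lambda\mapsto\lambda^p$ extends to an isomorphism
$\vphi_p\colon\widehat R_{pm}\to\widehat R_m[\z_{pm}]$ that fixes $t$ and the
roots of unity. The ring $\calH_R$ consists of the collections
$f=(f_m)_{m\ge1}$, $f_m\in R_m[\![q-\z_m]\!]$, such that
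\be\label{glue}
f_m=\vphi_pf_{pm}\qquad\text{after re-expanding $f_m$ at $\z_{pm}$}
\ee
for all $m$ and $p$. If $V$ carries semilinear Frobenius maps $\vphi_p$, the naive
module $\calH(V)$ of~\cite{GW} consists of the collections with coefficients in
$V_m\otimes\BQ$ that, for almost all $p$, converge on $|q-\z_m|_p<1$ and
satisfy~\eqref{glue}.

\begin{definition}\label{def.FL}
A \emph{Fontaine--Laffaille system of level $n$} is a finite projective
$R$-module $V$ with a filtration $V=F^0\supset\dots\supset F^{n+1}=0$ with
projective graded pieces, and a semilinear map $\vphi_p$ on $\widehat V[1/p]$ for
each good prime $p$. We require that every good prime satisfies $p\ge n+2$ and
\be\label{strong}
\widehat V=\sum_ip^{n-i}\,\widehat R\,\vphi_p(F^iV).
\ee
\end{definition}

Let $X/B$ be smooth and proper, and let $Z$ be a relative normal crossings
divisor, possibly empty. Consider $V=H^n_\dR((X,Z)/B)$ with its Hodge filtration,
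and let $\vphi_p$ be $p^{-n}$ times the crystalline Frobenius, which is the
normalisation of~\cite[\S1.6]{GW}. After inverting finitely many primes, $V$ is a
Fontaine--Laffaille system of level $n$. Indeed, Hodge cohomology is then locally
free, the Hodge spectral sequence degenerates, and~\eqref{strong} is the strong
divisibility theorem of Mazur~\cite{Mazur} and Faltings~\cite[Thm.~6.2]{Faltings}.
We call these systems \emph{geometric}. For $Z=\emptyset$ one has
$\calH(V)=\Hn^n(X/B)$.

For $v\in\widehat V_m[1/p]$ and $k=v_p(m)$, let $|v|_p$ be the least $|a|_p$ with
$a\in\BQ_p(\z_{p^k})$ and $v\in a\widehat V_m$. Put
\[
\rho_k=p^{-1/(p^k(p-1))} .
\]

\begin{definition}\label{def.int}
The module $\Hi(V)\subset\calH(V)$ of \emph{integral classes} consists of the
collections $f_m=\sum_{j\ge0}f_{m,j}(q-\z_m)^j$ such that, for all $m$, $j$ and
all good $p$:
\begin{itemize}
\item[(H)] $f_{m,j}\in F^{n-j}V_m\otimes\BQ$;
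\item[(D)] $|f_{m,j}|_p\le\rho_k^{-j}$, where $k=v_p(m)$;
\item[(G)] $f_m$ converges on $|q-\z_m|_p<1$ and satisfies~\eqref{glue}.
\end{itemize}
The \emph{leading term} of $f$ at $\z_m$ is
$\bar f_m=(f_{m,j}\bmod F^{n-j+1})_{0\le j\le n}$, an element of
$\gr V_m\otimes\BQ$.
\end{definition}

\subsection{Integral classes of smooth families}

For $V=R$ and $n=0$ we will see that $\Hi(R)=\calH_R$. In general the following
holds. We write $\tau=\log(q^m)\in\BQ(\z_m)[\![q-\z_m]\!]$.

\begin{theorem}\label{thm.proj}
Let $V$ be a Fontaine--Laffaille system.
\begin{itemize}
\item[(a)] $\Hi(V)$ is a finite projective $\calH_R$-module. For every $m$, the
leading term gives an isomorphism
\[
\Hi(V)\otimes_{\calH_R}R_m[1/m]\;\cong\;\gr V_m[1/m].
\]
In particular $\Hi(V)$ has the same rank as $V$.
\item[(b)] Finitely many classes generate $\Hi(V)$ if and only if their leading
terms generate $\gr V_m[1/m]$ for every $m$.
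\item[(c)] Let $V$ be geometric, and let $\th_i$ be the Gauss--Manin derivative
along $\lambda_i\partial_{\lambda_i}$. Then the $q$-shifts
$\s_i(t^kv)=q^{k_i}t^k\exp(\tau\th_i)v$, for $v\in V$, preserve $\Hi(V)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor.lift}
\begin{itemize}
\item[(a)] Every element of $F^nV$ is the value at $q=1$ of an integral class.
\item[(b)] Every element of $V\otimes\BQ$ is the value at $q=1$ of a class in
$\calH(V)$. Hence $\calH(V)$ is not finitely generated unless $V=0$.
\item[(c)] If $V'$ has level $n'$ and all good primes are at least $n+n'+2$, then
$\Hi(V)\otimes_{\calH_R}\Hi(V')\cong\Hi(V\otimes V')$.
\end{itemize}
\end{corollary}

For a good prime $p$, let $s_p\in[0,n]$ be the smallest Newton slope of
$p^n\vphi_p$ at the generic points of $\Spec R/p$.

\begin{theorem}\label{thm.den}
Let $p\nmid m$ be a good prime and $f\in\Hi(V)$.
\begin{itemize}
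\item[(a)] If $j<p^k(p-1)$, then $|f_{m,j}|_p\le\|\vphi_p^k\|\le p^{nk}$, where
$\|\cdot\|$ is the operator norm on $\widehat V[1/p]$.
\item[(b)] $|f_{m,j}|_p=O(j^{\,n-s_p})$ as $j\to\infty$. If $s_p<n$, every
generating set of $\Hi(V)$ contains a class for which this is not
$o(j^{\,n-s_p})$.
\end{itemize}
\end{theorem}

\subsection{A basis from hypergeometric motives}\label{sub.hyp}

Let $n\ge1$ and $r=n+1$. Fix $\a,\b\in(0,1]^r\cap\frac1N\BZ^r$ with
$\a_i\ne\b_j$ for all $i,j$ and $\b_r=1$. We do not impose the inequalities
$\a_j<\b_j$ of~\cite{GW}. Let $R=\BZ[1/M][\lambda^{\pm1},(1-\lambda)^{-1}]$, where
$M$ is a sufficiently divisible multiple of $N!\,r!$. Let $U/B$ be obtained from
\[
\{x\in\mathbb A^n:\ x_j\ne0,1,\ \lambda x_1\cdots x_n\ne1\}
\]
by adjoining $N$-th roots of $x_j$, $1-x_j$ and $1-\lambda x_1\cdots x_n$. It is
the complement of a normal crossings divisor in a smooth proper family
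(Section~\ref{sub.basics}), so its cohomology defines a geometric system. For
$(a,b)\equiv(\a,\b)\bmod\BZ$ with $b_r=1$, the forms
\[
\om_{a,b}=(1-\lambda x_1\cdots x_n)^{-a_r}\prod_{j=1}^nx_j^{a_j}(1-x_j)^{b_j-a_j-1}
\,\frac{dx}x,\qquad \frac{dx}x=\bigwedge_{j=1}^n\frac{dx_j}{x_j},
\]
have their classes in one eigenspace $V^{\a,\b}$ of $\mu_N^{2n+1}$ on $H^n_\dR$.
Integration over $[0,1]^n$, term by term in $\lambda$ and regularised by Euler's
Beta function $\mathrm B$, defines an injective period map
$\per\colon V^{\a,\b}_m\to\BC(\!(t)\!)$.

For $m$ prime to $N$ and $a\in\frac1N\BZ$, write $a=m[a]_m-\langle-a\rangle$ with
$[a]_m\in\frac1N\BZ$ and an integer $0\le\langle-a\rangle<m$. Near $\z_m$ we read
$q^a$ as $q^{-\langle-a\rangle}e^{[a]_m\tau}$. Put $V^{[m]}=V^{[\a]_m,[\b]_m}$. This
depends only on $m\bmod N$, and $\vphi_p$ maps $V^{[pm]}$ to $V^{[m]}$. So the sum
$V$ of the distinct $V^{[m]}$ is a Fontaine--Laffaille system. Define
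\[
\calH^{\a,\b}=\{f\in\Hi(V):\ f_m\text{ has coefficients in }V_m^{[m']}\otimes\BQ
\text{ for all }m\},
\]
where $m'$ is the largest divisor of $m$ prime to $N$. This is a direct summand of
$\Hi(V)$.

Sort the $2r$ parameters increasingly, and order equal ones by their index, so
that $\b_r$ comes last. For $0\le\kappa<2r$, the \emph{cut} $c^\kappa=(a,b)$ is
obtained from $(\a,\b)$ by adding $1$ to the first $\kappa$ parameters. Let $c(j)$
be the last cut with $a_j=\a_j$. Finally, let $\delta_j\in(0,1)$ be congruent to
$\b_j-\a_j$ modulo $\BZ$.

\begin{theorem}\label{thm.basis}
\begin{itemize}
\item[(a)] For each cut $c=(a,b)$ there is a class $\Om_c\in\calH^{\a,\b}$ whose
component at every $m$ prime to $N$ has period
\be\label{period}
(-\tau)^n\prod_{j=1}^n\frac{(q;q)_\infty(q^{\b_j};q)_\infty}
{(q^{\a_j};q)_\infty(q^{\delta_j};q)_\infty}\;
\sum_{k\ge0}\prod_{j=1}^r\frac{(q^{\a_j};q)_{k+a_j-\a_j}}{(q^{\b_j};q)_{k+b_j-\b_j}}\,t^k .
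\ee
The infinite products stand for their radial asymptotic expansions at $\z_m$.
\item[(b)] $\calH^{\a,\b}$ is a free $\calH_R$-module with basis
$\Om_{c(1)},\dots,\Om_{c(r)}$.
\item[(c)] Put $\Om=\Om_{(\a,\b)}$. If $\a_i<\b_j$ for all $i,j$, then
$\Om,\s\Om,\dots,\s^n\Om$ is a basis.
\end{itemize}
\end{theorem}

\begin{remark}
If $\a_j<\b_j$ for all $j$, then $\Om_m=(-\tau)^n\om_{m,q-\z_m}$ for $m$ prime to
$N$, where the right side is the class of~\cite[Thm.~1.5]{GW}. Indeed, the two
have the same period. (We normalise $\om_{[\a]_m,[\b]_m}$ as in the proof of that
theorem, so that its period is $\prod_j\mathrm B([\a_j]_m,[\b_j-\a_j]_m)$ at
$\lambda=0$.) The factor $\tau^n$ is a Tate twist. It removes the poles of $\om_q$
at roots of unity and accounts for the factor $p^{-n}$ in $\vphi_p$. Thus
Theorem~\ref{thm.basis}(a) contains the theorem of~\cite{GW}, which our proof does
not use, and Theorem~\ref{thm.den} proves the logarithmic growth observed there.
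\end{remark}

The exponent $n$ is attained by this class itself in every dimension.

\begin{theorem}\label{thm.mum}
Let $\b=(1,\dots,1)$. For every good $p$, the Taylor coefficients of $\Om$ at
$q=1$ have $p$-adic norm $O(j^n)$ and not $o(j^n)$.
\end{theorem}

\subsection{Methods and earlier work}

Theorem~\ref{thm.proj} is proved in Section~\ref{sec.proj}, first on one $p$-adic
residue disc and then by patching. The matrix used on a single disc comes from
Wach's construction~\cite{Wach,Berger}; see~\cite{Abh} for the relative case
and~\cite{BuL} for related logarithmic matrices. The idea of recovering such a
module from filtration and growth conditions is taken from Berger and
Breuil~\cite{BB}. What we add is the exact integral condition (D) and the patching
over all primes and all roots of unity, for which we adapt an argument of
Forster~\cite{Forster}.

Theorem~\ref{thm.basis} is proved in Section~\ref{sec.hyp}. The classes are
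push-forwards of a $q$-deformed Euler integrand, in the spirit of the second
method of~\cite{GW}. The main estimate is a form of the $q$-Lucas theorem to all
orders, with a $p$-adic bound; expansions to low order are in~\cite{Zudilin}. At a
single prime, Frobenius structures on $q$-hypergeometric equations were studied by
Shirai~\cite{Shirai}, Vargas-Montoya~\cite{VM} and Smirnov~\cite{Smirnov}. The
heights of our cuts follow the zig-zag pattern in Fedorov's formula for
hypergeometric Hodge numbers~\cite{Fedorov}, but we do not use that formula.

\subsection{Future directions}

We expect $\Hi(H^n_\dR(X/B))$ to be the $n$-th cohomology of Wagner's
Habiro--Hodge complex, up to a Tate twist. We do not prove this comparison. We also
say nothing at the finitely many inverted primes, and we do not make $M$ explicit.
Finally, not every class in~\cite{GW} is integral; see Section~\ref{sub.ex}.

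\section{From Frobenius and Hodge filtration to projective modules}
\label{sec.proj}

\subsection{One residue disc}\label{sub.disc}

Fix a good prime $p$ and an integer $m$ prime to $p$, and write $\vphi=\vphi_p$
and $O=\widehat R_m$. Let $W_k$ be the $p$-adic completion of
$V\otimes_{\BZ[\lambda]}\BZ[t]\otimes\BZ[\z_m]$ with $\lambda=t^{mp^k}$, so that
$\widehat V_{mp^k}=W_k[\z_{p^k}]$. Through $\vphi^k$, each $W_k$ is a finite
projective $O$-module, and $\vphi\colon W_{k+1}[1/p]\to W_k[1/p]$ is $O$-linear.
Choose a splitting $V=\bigoplus V^i$ of the filtration, and let $\mu(z)$ act on
$V^i$ by $z^{n-i}$. Condition~\eqref{strong} says that
\[
A_k=\vphi\,\mu(p)\colon W_{k+1}\to W_k
\]
is onto, hence an isomorphism. In particular $\|\vphi\|\le p^n$.

We use $y=q^m-1$ as a coordinate on the residue disc of $\z_m$. Let
$\|\cdot\|_\rho$ be the Gauss norm of radius $\rho$, and let $\BD_k$ be the disc
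$|y|<\rho_k$. Each $W_k$ has an orthonormal basis over $\BZ_p$, so norms and
divisibility can be checked coordinatewise. Put $\pi_k=q^{mp^k}-1$. Its zeros are
simple and lie in $\BD_k$, and they are the conjugates of the $\z_{mp^j}$ with
$j\le k$. Moreover,
\be\label{pi}
\|\pi_k\|_{\rho_k}=p^{-1/(p-1)},\qquad
\|\pi_{k+j}\|_\rho=p^{-j}\|\pi_k\|_\rho\quad(\rho<\rho_k).
\ee

By (G), the series $f_{mp^k}$ is the expansion at $\z_{mp^k}$ of $\vphi^{-k}f_m$.
Condition (D) then reads
\be\label{Dnorm}
\|\vphi^{-k}f_m\|_{\rho_k}\le1\qquad\text{for all }k\ge0 .
\ee

\begin{remark}\label{rem.auto}
Condition (D) makes $f_{mp^k}$ converge on $\BD_k$, and these discs exhaust the
residue disc. So, given (D), condition (G) holds as soon as the re-expansion of
$\vphi f_{p\ell}$ at $\z_\ell$ equals $f_\ell$ for every $\ell\ge1$.
\end{remark}

Let $\widehat L_\ell$ be the module of series in $q-\z_\ell$ with coefficients in
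$\widehat V_\ell[1/p]$ that satisfy (H).

\begin{proposition}\label{prop.disc}
There is a holomorphic function $\calL$ on $|y|<1$, with values in
$\operatorname{End}(W_0)[1/p]$ and with $\calL\equiv\mu(y)\bmod y^{p-1}$, such that
the functions $T_k=\vphi^{-k}\calL$ have the following properties.
\begin{itemize}
\item[(a)] Both $T_k$ and $\pi_k^nT_k^{-1}$ are holomorphic and bounded by $1$ on
$\BD_k$.
\item[(b)] $T_k$ maps $W_0[1/p,\z_{p^k}][\![q-\z_{mp^k}]\!]$ isomorphically onto
$\widehat L_{mp^k}$.
\item[(c)] A holomorphic function $f_m$ with values in $W_0[1/p]$ satisfies (H) and
(D) at all the orders $mp^k$ if and only if it lies in
$\calN_{p,m}:=\calL\,W_0[\![y]\!]$.
\end{itemize}
\end{proposition}

\begin{proof}
For $k\ge1$ we have $\pi_k/\pi_{k-1}=\pi_{k-1}^{p-1}+pw_k$ with a unit $w_k$ of
$\BZ_p[\![y]\!]$. Put
\[
\eta_k=\frac{\pi_k}{w_k\pi_{k-1}}=p+\frac{\pi_{k-1}^{p-1}}{w_k},\qquad
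C_k=\mu(\eta_k)A_{k-1}^{-1}\colon W_{k-1}[\![y]\!]\to W_k[\![y]\!].
\]
Then $\vphi C_k=A_{k-1}\mu(\eta_k/p)A_{k-1}^{-1}=1+X_k$, where $X_k$ is a
polynomial in $\pi_{k-1}^{p-1}/p$ with integral coefficients and no constant term.
Define
\[
\sM_k=\lim_{j\to\infty}\vphi^jC_{k+j}\cdots C_{k+1}.
\]
The difference of the terms $j+1$ and $j$ is
$\vphi^jX_{k+j+1}C_{k+j}\cdots C_{k+1}$. For $\rho<\rho_k$, by~\eqref{pi} and
$n\le p-2$, its norm is at most
\[
p^{nj}\cdot p\,\|\pi_{k+j}\|_\rho^{p-1}\le p^{-j}\cdot p\,\|\pi_k\|_\rho^{p-1}<p^{-j}.
\]
So $\sM_k$ is holomorphic on $\BD_k$ and $\|\sM_k-1\|_\rho<1$. Each difference is
divisible by $\pi_k^{p-1}$, so $\sM_k\equiv1\bmod\pi_k^{p-1}$. The identity
$\sM_k=\vphi\sM_{k+1}C_{k+1}$ extends $\sM_k$ to the whole disc. Put
$\calL=\sM_0\mu(y)$. Then
\[
T_k=\sM_k\,C_k\cdots C_1\,\mu(y).
\]

Part (a) follows, because $\eta_j^nC_j^{-1}$ and $y^n\mu(y)^{-1}$ are integral and
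$y\eta_1\cdots\eta_k$ is $\pi_k$ times a unit.

At $\z_{mp^k}$, the last of the functions $y,\eta_1,\dots,\eta_k$ has a simple
zero and the others do not vanish. So the image of $C_k\cdots C_1\mu(y)$ is
$\widehat L_{mp^k}$. The factor $\sM_k$ is an automorphism of this module, since it
is congruent to $1$ modulo $(q-\z_{mp^k})^{n+1}$. This proves (b).

By (a) and (b), the elements of $\calN_{p,m}$ satisfy (H) and (D). Conversely, let
$f_m$ satisfy both, and put $u=\calL^{-1}f_m$. By (a) and~\eqref{Dnorm}, the
function $\pi_k^nu=(\pi_k^nT_k^{-1})\vphi^{-k}f_m$ is holomorphic and bounded by
$1$ on $\BD_k$. By (b) and (H), $u$ has no pole at the zeros of $\pi_k$. Hence
$u=\sum u_jy^j$ is holomorphic on $\BD_k$, and
$|u_j|\le p^{n/(p-1)}\rho_k^{-j}$ by~\eqref{pi}. Letting $k\to\infty$ gives
$|u_j|\le p^{n/(p-1)}<p$. The nonzero norms on $W_0[1/p]$ are integer powers of
$p$, so $u_j\in W_0$.
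\end{proof}

For $V=R$ and $n=0$ we have $\calL=1$. Part (c) then says that all $f_\ell$ are
integral at every prime, so $\Hi(R)=\calH_R$. In particular $\Hi(V)$ is an
$\calH_R$-module.

\subsection{Patching the discs}

Let $P$ be a product of cyclotomic polynomials, with a zero of order $\nu_m$ at
$\z_m$. Put $\sL_m=\sum_i(q-\z_m)^{n-i}F^iV_m[\![q-\z_m]\!]$ and
\[
\sL_P=\prod_m\sL_m/(q-\z_m)^{\nu_m}\sL_m,\qquad
\calN_{p,P}=\prod_{p\nmid m}\calN_{p,m}/P\calN_{p,m}.
\]
Both products are finite, and both groups are torsion-free. By
Proposition~\ref{prop.disc}(b) and the Chinese remainder theorem, Taylor expansion
identifies $\calN_{p,P}[1/p]$ with $\widehat\sL_P[1/p]$. The lattices $\calN_{p,P}$
and $\widehat\sL_P$ are commensurable, because on each disc both are finite over
$O$. They are equal if
\be\label{large}
p\nmid m\quad\text{and}\quad p>n+\nu_m\qquad\text{whenever }\nu_m>0 .
\ee
Indeed, $P$ is then $y^{\nu_m}$ times a unit on the disc of $\z_m$, and
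$\calL\equiv\mu(y)\bmod y^{p-1}$. Define
\[
L_P=\{f\in\sL_P\otimes\BQ:\ f\in\calN_{p,P}\text{ for all good }p\},
\]
and let $H_P$ be the ring given by the same construction for $V=R$. Let $\Delta$ be
the product of the good primes that fail~\eqref{large}. Then $L_P$ is commensurable
with $\sL_P$, we have $L_P[1/\Delta]=\sL_P[1/\Delta]$, and the $p$-adic completion
of $L_P$ is $\calN_{p,P}$. In particular, \eqref{large} holds for $P=\Phi_m$ and
all good $p\nmid m$, so
\be\label{fibre}
H_{\Phi_m}[1/m]=R_m[1/m],\qquad L_{\Phi_m}[1/m]=\gr V_m[1/m].
\ee

\begin{lemma}\label{lem.patch}
\begin{itemize}
\item[(a)] $L_P$ is a finite projective $H_P$-module.
\item[(b)] $L_{PQ}/PL_{PQ}=L_P$ and $H_{PQ}/PH_{PQ}=H_P$.
\item[(c)] $\Spec H_P$ is Noetherian, of dimension bounded independently of $P$.
For $P=(q;q)_e$, each of its points lies in $\Spec H_{\Phi_m}[1/m]$ for some
$m\le e$.
\end{itemize}
\end{lemma}

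\begin{proof}
(a) The module $L_P$ is glued from a finite projective module over $H_P[1/\Delta]$
and one over the $\Delta$-adic completion of $H_P$, along an isomorphism of their
base changes. Such a module is finite projective by the theorem of Beauville and
Laszlo~\cite{BL}.

(b) The complex $0\to L_Q\xrightarrow{P}L_{PQ}\to L_P\to0$ consists of
torsion-free groups. It is exact after tensoring with $\BQ$. It is exact modulo
each prime, because the corresponding sequence for $\calN_{p,\bullet}$ is exact.
Hence it is exact.

(c) The spectrum is the union of $\Spec H_P[1/\Delta]$ and the finitely many
$\Spec H_P/p$ with $p\mid\Delta$. These are Noetherian of dimension at most
$\dim R$. The ring $H_P\otimes\BQ$ is a product of factors in each of which some
$\Phi_m$ is nilpotent. The same holds for $H_P/p$, with $p\nmid m$.
\end{proof}

\begin{lemma}\label{lem.tower}
Let $H_{e+1}\to H_e$ be surjections of rings whose spectra are Noetherian of
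bounded dimension. Let $L_e$ be finite projective $H_e$-modules of bounded rank
with $L_{e+1}\otimes H_e=L_e$. Then $L=\varprojlim L_e$ is finite projective over
$H=\varprojlim H_e$, and $L\otimes_HH_e=L_e$. Finitely many elements that generate
every $L_e$ generate $L$.
\end{lemma}

\begin{proof}
Let $g$ be the sum of the two bounds, and let $I=\ker(H_{e+1}\to H_e)$. We claim
that any $g$ generators of $L_e$ lift to generators $s_1,\dots,s_g$ of $L_{e+1}$.
Suppose $s_1,\dots,s_j$ are chosen, and put $Q_j=L_{e+1}/(s_1,\dots,s_j)$. Let
$b_j$ be the maximum of
\[
\dim_{k(\mathfrak p)}Q_j\otimes k(\mathfrak p)+\dim H_{e+1}/\mathfrak p
\]
over the primes $\mathfrak p\not\supset I$ in the support of $Q_j$. It is attained
at finitely many primes, since each of them is a generic point of one of the closed
sets where $Q_j$ has at least a given fibre dimension. By prime avoidance, we can
change a lift $s_{j+1}$ by an element of $IL_{e+1}$ so that it is nonzero in the
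fibres of $Q_j$ at all these primes. Then $b_{j+1}<b_j$. Since $b_0\le g$, the
module $Q_g$ is supported in $\Spec H_e$, and there it vanishes. This proves the
claim. Starting from the zero ring, we obtain compatible surjections
$\phi_e\colon H_e^g\to L_e$.

Any compatible surjections have compatible sections. Indeed, lift a section of
$\phi_e$ to a map $s'\colon L_{e+1}\to H_{e+1}^g$, and replace it by
$s'+s''(1-\phi_{e+1}s')$, where $s''$ is any section of $\phi_{e+1}$. So $L$ is the
image of an idempotent matrix over $H$ that reduces to one defining $L_e$. All the
assertions follow.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm.proj} and~\ref{thm.den}}

\begin{proof}[Proof of Theorem~\ref{thm.proj}]
Take $P_e=(q;q)_e$. We have $O[\![y]\!]=\varprojlim O[\![y]\!]/P_e$, because both
sides are $p$-complete and torsion-free and they agree modulo $p$. So an element
of $\varprojlim L_{P_e}$ is a collection satisfying (H) that comes from an element
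of $\calN_{p,m}$ on every residue disc. By Proposition~\ref{prop.disc}(c),
\[
\Hi(V)=\varprojlim L_{P_e},\qquad \calH_R=\varprojlim H_{P_e}.
\]
Part (a) now follows from Lemmas~\ref{lem.patch} and~\ref{lem.tower}
and~\eqref{fibre}. For (b), suppose that the leading terms generate. By
Lemma~\ref{lem.patch}(c) and Nakayama's lemma the classes generate each $L_{P_e}$,
and by Lemma~\ref{lem.tower} they generate $\Hi(V)$. The converse follows from (a).

For (c), Griffiths transversality shows that $\s_i$ preserves (H). On the disc
$|q-\z_m|_p<\rho_{v_p(m)}$ we have $|\tau|<p^{-1/(p-1)}$, and $\th_i$ preserves $V$.
So $\exp(\tau\th_i)$ converges there with norm at most $1$, and $\s_i$ preserves
(D). Near $q=\z_m$, write $q=\z_me^\hbar$. At both orders $m$ and $pm$, the operator
$\s_i$ is $\exp(\hbar\,t_i\partial_{t_i})$ followed by $t_i\mapsto\z_mt_i$.
Frobenius is horizontal and fixes $t$, so it commutes with both factors.
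Remark~\ref{rem.auto} gives (G).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.lift}]
The maps $\Hi(V)\to L_P$ are onto. The case $P=q-1$ gives (a). For
$v\in V\otimes\BQ$, the case $P=(q-1)^{n+1}$ gives $f\in\Hi(V)\otimes\BQ$ with
$f_1=(q-1)^nv+O((q-1)^{n+1})$. Then $f/(q-1)^n$ lies in $\calH(V)$ and has value
$v$. A nonzero $V\otimes\BQ$ is not finitely generated over $R$, which proves (b).
In (c), multiplication of series is onto by Theorem~\ref{thm.proj}(b), and the two
sides are projective of the same rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.den}]
By~\eqref{Dnorm}, $|f_{m,j}|_p\le\|\vphi^k\|\rho_k^{-j}$. If $j<p^k(p-1)$, then
$\rho_k^{-j}<p$, and (a) follows because both norms are powers of $p$.

The norm $\|\vphi^k\|$ can be computed over the Witt vectors of the perfected
generic points of $\Spec R/p$. By the Dieudonn\'e--Manin classification, it lies
between two constant multiples of $p^{k(n-s_p)}$. With (a), this gives the upper
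bound in (b).

Proposition~\ref{prop.disc}(a) and the identity
$\pi_k^n\vphi^k=\calL\cdot\pi_k^nT_k^{-1}$ give
$\|\calL\|_{\rho_k}\ge p^{-n/(p-1)}\|\vphi^k\|$. A generating set of $\Hi(V)$
contains a finite one, and by Nakayama's lemma this generates $\calN_{p,m}$ over
$O[\![y]\!]$. So one of its members does not satisfy
$\|f_m\|_{\rho_k}=o(p^{k(n-s_p)})$. Since, for $s>0$,
\be\label{order}
|f_{m,j}|_p=o(j^s)\quad\text{implies}\quad\|f_m\|_{\rho_k}=o(p^{ks}),
\ee
the lower bound follows.
\end{proof}

\section{From hypergeometric motives to a basis}\label{sec.hyp}

We keep the notation of Section~\ref{sub.hyp}. Until the last step of
Section~\ref{sub.proof}, the integer $m$ is prime to $N$. We write
$\th=\lambda\partial_\lambda$ and $Q=q^m=e^\tau$.

\subsection{$q$-binomial coefficients near roots of unity}

\begin{lemma}\label{lem.lucas}
Let $\g\in(0,1)\cap\frac1N\BZ$, $\ve\in\{0,1\}$ and $0\le i<m$. Put
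$\g'=[\g+\ve+i]_m$ and $\ve'=\lfloor\g'\rfloor\in\{0,1\}$. There is
$E(s)\in\BQ(\z_m)[s][\![q-\z_m]\!]$ such that
\be\label{lucas}
\frac{(q^\g;q)_{\ve+i+ml}}{(q;q)_{i+ml}}=E(l)\,\frac{(\g')_l}{l!}\qquad(l\ge0).
\ee
It has the following properties.
\begin{itemize}
\item[(a)] $E=\tau^{\ve'}\sum_{j\ge0}\tau^jE_j(s)$ with $\deg E_j\le j$, and $E_0$
is a unit of $\BZ[\z_m,1/(m\,N!)]$.
\item[(b)] For $p\nmid N$ and $k=v_p(m)$, the coefficient of $(q-\z_m)^j$ in $E$ has
$p$-adic Gauss norm at most $\rho_k^{-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\g=m\bar\g-u$ with $\bar\g=[\g]_m$. We keep $u$ fixed and regard $\bar\g$ as
a variable. Then $\g'=\bar\g+\ve'$, where $\ve'=1$ exactly when $u<\ve+i$.

Remove the factor $E(0)=(q^\g;q)_{\ve+i}/(q;q)_i$ from the left side
of~\eqref{lucas}, and group the remaining factors by their exponent modulo $m$.
What remains is a product, over $\z\in\mu_m$, of quotients
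$(\z Q^w;Q)_l/(\z Q^{w'};Q)_l$ with $w,w'$ affine in $\bar\g$. For $\z=1$ we have
$(w,w')=(\g',1)$. Now $\log\frac{1-\z e^x}{1-\z}$ for $\z\ne1$, and
$\log\frac{e^x-1}x$, are power series in $x$ without constant term. Also
$\sum_{\nu<l}((w+\nu)^j-(w'+\nu)^j)$ is a polynomial in $l,w,w'$ of degree at most
$j$ in $l$. Hence~\eqref{lucas} holds with
\[
E(s)=E(0)\exp\Big(\sum_{j\ge1}\tau^jp_j(s)\Big),\qquad\deg p_j\le j,
\]
and all Taylor coefficients of $E$ are polynomials in $s$ and $\bar\g$. The leading
term of $E(0)$ is $(-\bar\g\tau)^{\ve'}$ times a ratio of numbers $1-\z$ with
$\z\in\mu_m\setminus\{1\}$. This proves (a).

For (b), by density in $\BZ_p$ we may assume that $\bar\g$, and hence $\g$, is a
positive integer. The left side of~\eqref{lucas} is then
$(q^{i+ml+1};q)_{\g+\ve-1}/(q;q)_{\g-1}$, and
$(\g')_l/l!=\prod_{\nu=1}^{\g'-1}(l+\nu)/\nu$. Therefore $E(0)\in\BZ[q]$ and
\[
E(s)=E(0)\prod_{\substack{i<\nu<i+\g+\ve\\ m\nmid\nu}}
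\Big(1+q^\nu\,\frac{1-Q^s}{1-q^\nu}\Big)\;
\prod_{\nu=1}^{\g'-1}\frac{(1-Q^{s+\nu})/(s+\nu)}{(1-Q^\nu)/\nu}.
\]
Embed $\BQ(\z_m)$ in $\BC_p$ and let $s\in\BC_p$ with $|s|\le1$. On the disc
$|q-\z_m|<\rho_k$ we have $|\tau|=|Q-1|<p^{-1/(p-1)}$. So $(1-Q^x)/(x(1-Q))$ is
holomorphic of absolute value $1$ there for every $|x|\le1$. Thus the second
product has absolute value $1$.

If $m\nmid\nu$, then either $1-q^\nu$ is a unit on the disc, or $m/p^k$ divides
$\nu$ and $v_p(\nu)<k$. In the second case $1-q^\nu$ is a unit times
$1-q^{\gcd(\nu,m)}$. In both cases $(1-Q)/(1-q^\nu)$ is holomorphic and bounded by
$1$, and hence so is the first product. Cauchy's estimate, for all $|s|\le1$,
gives (b).
\end{proof}

\subsection{Basics on hypergeometric families}\label{sub.basics}

Put $x_r=(\lambda x_1\cdots x_n)^{-1}$. Up to a constant,
\be\label{sym}
\om_{a,b}=\prod_{j=1}^rx_j^{a_j}(1-x_j)^{b_j-a_j-1}\,\frac{dx}x .
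\ee
The cocharacters of the torus are the $v\in\BZ^r$ with $\sum v_j=0$. Let
$\overline{\mathbb T}$ be the toric variety over $B$ given by a smooth projective
fan that refines the arrangement of the hyperplanes $v_j=0$. Then each $x_j$
extends to a map to $\mathbb P^1$. Let $Z_0$ be the union of the toric boundary and
the divisors $x_j=1$. Any $n$ of the $x_j$ give a basis of the character lattice,
and the $r$ divisors have no common point because $\lambda\ne1$. So $Z_0$ has
relative normal crossings.

The normalisation of $\overline{\mathbb T}$ in $U$ has only toric singularities.
A toroidal resolution gives a $\mu_N^{2n+1}$-equivariant smooth proper pair
$(X,Z)$ over $B$ with $X\setminus Z=U$. Its cohomology agrees with that of $U$ after
tensoring with $\BQ$.

Define the \emph{height} of a cut $c=(a,b)$ by $h(c)=\#\{j:a_j>b_j\}$.

\begin{lemma}\label{lem.geom}
\begin{itemize}
\item[(a)] $V^{\a,\b}\otimes\BC$ is an irreducible connection of rank $r$, and
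$\per$ is injective.
\item[(b)] For every cut $c$, the class $\om_c$ lies in
$F^{n-h(c)}V^{\a,\b}\otimes\BQ$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $\om_{a,b}$ span the eigenspace over $R\otimes\BQ$. Integration by parts
shows that $\th+a_j$ sends $\om_{a,b}$ to a nonzero multiple of the class with
$a_j$ raised by $1$. For $j\le n$, it shows that $\th+b_j-1$ sends $\om_{a,b}$ to a
nonzero multiple of the class with $b_j$ lowered by $1$. It also shows that
$\om_{a,b}$ is killed by
\[
\prod_{j=1}^r(\th+b_j-1)-\lambda\prod_{j=1}^r(\th+a_j).
\]
This operator is irreducible because $a_i-b_j\notin\BZ$~\cite[Prop.~3.3]{BH}. The
period $\sum_k\frac{(a_r)_k}{k!}\prod_{j\le n}\mathrm B(a_j+k,b_j-a_j)\lambda^k$ is
nonzero. So each $\om_{a,b}$ generates an irreducible connection of rank $r$, and
these connections all coincide. The kernel of $\per$ is a subconnection, hence
zero. Injectivity on $V_m^{\a,\b}=\bigoplus_{k<m}t^kV^{\a,\b}[\z_m]$ follows by
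separating the exponents of $t$ modulo $m$.

(b) We work on a complex fibre. Let $\mathcal E$ be the eigensheaf of the direct
image of $\mathcal O_X$ on $\overline{\mathbb T}$. It is a line bundle with a
logarithmic connection whose residues lie in $[0,1)$. For a cut we have
$|a_i-b_j|<1$ for all $i,j$. Along the toric divisor with ray $v$, the function
in~\eqref{sym} therefore has order
\[
\sum_{v_j>0}a_jv_j+\sum_{v_j<0}(b_j-1)v_j\ \ge\ (\min a-\max b+1)\sum_{v_j>0}v_j>0 .
\]
Along $x_j=1$, the form has order $b_j-a_j\in(-1,1)$ relative to logarithmic forms.
So $\om_c$ is a section of $\Om^n(\log Z_0)\otimes\mathcal E$ with one additional
pole along each of $h(c)$ components of $Z_0$.

When no residue is a positive integer, the logarithmic de Rham complex with its
Hodge filtration is filtered quasi-isomorphic to the meromorphic one with its pole
order filtration~\cite[II.3.13]{Deligne}. Hence the class of $\om_c$ comes from
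$\mathbb H^n(\Om^{\ge n-h(c)}(\log Z_0)\otimes\mathcal E)$. Pulling back to $X$
gives (b).
\end{proof}

We enlarge $M$ so that the $\om_c$, for all cuts of the finitely many data
$([\a]_m,[\b]_m)$, lie in $V$. We extend the sequence of cuts by
$c^{\kappa+2r}=c^\kappa+1$, adding $1$ to all entries.

\begin{lemma}\label{lem.cuts}
As $c$ runs over the cuts of $(\a,\b)$ and $0\le k<m$, the tuple $[c+k]_m$ runs
over all the cuts of $([\a]_m,[\b]_m)$.
\end{lemma}

\begin{proof}
List the entries as $(c_1,\dots,c_{2r})=(a,b)$. The cuts are exactly the tuples
congruent to the data modulo $\BZ$ with $c_{2r}=1$ and $-1<c_\mu-c_\nu\le1$ for
$\mu<\nu$. These conditions pass from $c$ to $[c+k]_m$, since
$m([w]_m-[w']_m)$ differs from $w-w'$ by at most $m-1$.

The sequence $[c^\kappa]_m$, for $0\le\kappa<2rm$, starts at the first cut of
$([\a]_m,[\b]_m)$ and ends at the last. Each step raises at most one entry by $1$,
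so it passes through every cut.
\end{proof}

\subsection{Convergence and gluing}

Let $S=\mathcal O(U)$ and $S_m=S[\xi_1,\dots,\xi_n,t,\z_m]$, where $\xi_j^m=x_j$
and $t^m=\lambda$. The ring $S$ is \'etale over $\BZ[x,\lambda]$, and its Frobenius
maps fix $\xi_j$ and $t$. Let $\tr$ be the coefficient of $\xi^0$ in the basis
$\xi^k$, $0\le k_j<m$. For $g\in S_m$ put $\int g=[\tr(g)\,dx/x]$. We read $\xi_j^a$
as $\xi_j^{-\langle-a\rangle}x_j^{[a]_m}$.

For a cut $c=(a,b)$, put $d_j=b_j-a_j$. Let $\ve_j=1$ if $d_j<0$ and $\ve_j=0$
otherwise. Define
\be\label{integrand}
\Psi_c=(q^{\a_r};q)_{\ve_r}
\frac{(q^{a_r}t\xi_1\cdots\xi_n;q)_\infty}{(t\xi_1\cdots\xi_n;q)_\infty}
\prod_{j=1}^n(q^{d_j};q)_{\ve_j}\,\xi_j^{a_j}
\frac{(q\xi_j;q)_\infty}{(q^{d_j}\xi_j;q)_\infty}.
\ee
We now explain how to expand this at $\z_m$. Put $\g_j=1-d_j-\ve_j\in(0,1)$. With
$x=\xi^m$ and $\th_x=x\partial_x$, Lemma~\ref{lem.lucas} gives
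\be\label{gj}
g_j(\xi):=\sum_{k\ge0}\frac{(q^{\g_j};q)_{\ve_j+k}}{(q;q)_k}\xi^k
=\sum_{i=0}^{m-1}\xi^iE^{(j,i)}(\th_x)\,(1-x)^{-[1-d_j+i]_m}.
\ee
By the $q$-binomial theorem,
\[
\Psi_c=g_r(t\xi_1\cdots\xi_n)\prod_{j=1}^n(-q^{d_j})^{\ve_j}\xi_j^{a_j}g_j(q^{d_j}\xi_j).
\]
Replacing $\xi$ by $q^d\xi$ multiplies $E^{(j,i)}(s)$ by $q^{di}Q^{ds}$, which
preserves properties (a) and (b) of Lemma~\ref{lem.lucas}. This defines
$\Psi_{c,m}\in(S_m\otimes\BQ)[\![q-\z_m]\!]$, and we set
\[
\Om_{c,m}=\textstyle\int\Psi_{c,m}.
\]

\begin{proposition}\label{prop.HD}
We have
\be\label{expand}
\Om_{c,m}=\sum_{k=0}^{m-1}t^kD_{c,k}(\th)\,\om_{[c+k]_m},
\ee
where $D_{c,k}(s)$ has properties (a) and (b) of Lemma~\ref{lem.lucas} with $\ve'$
replaced by $h([c+k]_m)$. Consequently $\Om_c$ satisfies (H) and (D).
\end{proposition}

\begin{proof}
Take the $k$-th term of~\eqref{gj} in $g_r$, and put $(a',b')=[c+k]_m$. This term
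is $(t\xi_1\cdots\xi_n)^kE^{(r,k)}(\th)(1-\lambda x_1\cdots x_n)^{-a_r'}$. In the
$j$-th factor, $\tr$ then selects the term $i=\langle-a_j-k\rangle$. The identity
$[1-w]_m=1-[w]_m$ gives $[1-d_j+i]_m=1+a_j'-b_j'$. So the $j$-th factor contributes
\[
\tilde E^{(j)}(\th_{x_j}-a_j')\big(x_j^{a_j'}(1-x_j)^{b_j'-a_j'-1}\big),
\]
where $\tilde E^{(j)}$ has properties (a) and (b), with $\ve'=1$ exactly when
$a_j'>b_j'$. Integration by parts turns $\th_{x_j}$ into $-\th$, because $\th_{x_j}$
and $\th$ agree on functions of $\lambda x_1\cdots x_n$. This
proves~\eqref{expand} with
$D_{c,k}(s)=E^{(r,k)}(s)\prod_{j\le n}\tilde E^{(j)}(-s-a_j')$.

Condition (H) follows from property (a), Lemmas~\ref{lem.geom}(b)
and~\ref{lem.cuts}, and Griffiths transversality. Condition (D) follows from
property (b), because $\th$ preserves $V$.
\end{proof}

\begin{proposition}\label{prop.G}
$\Om_c$ satisfies (G).
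\end{proposition}

\begin{proof}
Fix a good prime $p$. We first show that the integrand glues.

On a $p$-adic residue disc, $(q^\g;q)_k/(q;q)_k$ is an integral power series,
because it is a limit of $q$-binomial coefficients. So the series~\eqref{gj} at the
orders $m$ and $pm$ are Taylor expansions of one power series in $\xi$, whose
coefficients are integral functions on the disc. By Lemma~\ref{lem.lucas}(a), the
$\nu$-th Taylor coefficient of $g_j$ at $\z_m$ is $(1-x)^{-[\g_j]_m-\nu}$ times a
polynomial in $\xi$ of degree less than $m(\nu+1)$. This polynomial is therefore
$p$-integral.

Expansion at $\xi=0$ is injective on the completion of
$(1-x)^{-[\g_j]_m}\BZ_p[\z_{pm}][\xi,(1-x)^{-1}]$, and it turns $\vphi_p$ into the
identity. Hence $g_j(\xi)$ satisfies~\eqref{glue}. The same argument applies to
$g_j(q^{d_j}\xi)$, and $\xi^{a_j}$ and $q^{d_j}$ glue by their definitions. So
$\Psi_{c,m}=\vphi_p\Psi_{c,pm}$. Moreover, the $\nu$-th Taylor coefficient of
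$\Psi_{c,pm}$ is $p$-integral and has degree $O(\nu)$ in a fixed set of generators
of $S_{pm}$.

By Remark~\ref{rem.auto}, we must show that the re-expansion of $\vphi_p\Om_{c,pm}$
at $\z_m$ is $\Om_{c,m}$. It suffices to check this after specialising $t$ to each
$t_0\in W(\mathbb F_{p^f})$, $f\ge1$, for which $t_0(1-t_0^m)$ is a unit. The
crystalline cohomology of the fibres of $(X,Z)$ is rationally the
Monsky--Washnitzer cohomology of the fibres of $U$, compatibly with
Frobenius~\cite{BC,Shiho}; see also~\cite[\S2]{AKR}. There Frobenius is induced by
the lift $\phi\colon x_j\mapsto x_j^p$ on weak completions.

By the degree bound, the re-expansion of $\Psi_{c,pm}$ at $\z_m$ converges in the
weak completion. The class map on the weak completion is continuous: exact forms
have finite codimension, so they are closed by the open mapping theorem. Hence
$\int$ commutes with re-expansion.

It remains to show that $\int\vphi_pg=\vphi_p\int g$ for $g$ at order $pm$. Write
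$g=\sum\xi^kg_k$ with $0\le k_j<pm$. Then
\[
\tr(\vphi_pg)=\sum_{0\le l_j<p}x^l\phi(g_{ml}).
\]
We have $\th_{x_j}(x^l\phi(g'))=x^l\phi((l_j+p\th_{x_j})g')$. If $l_j\ne0$, the
operator $l_j+p\th_{x_j}$ is invertible on the weak completion by the geometric
series. So the terms with $l\ne0$ give exact forms. The remaining term gives
$\phi(g_0)\,dx/x=p^{-n}\phi^*(g_0\,dx/x)$, whose class is $\vphi_p\int g$.
\end{proof}

\subsection{Periods and $q$-difference equations}

\begin{lemma}\label{lem.per}
The period of $\Om_{c,m}$ is~\eqref{period}.
\end{lemma}

\begin{proof}
Fix $d=d_j$ with $j\le n$. For $a=ms+i$ with $i\in\BZ$ and $s$ a variable, put
$\xi^a=x^s\xi^i$ and $q^a=Q^sq^i$, and define
\[
I(a)=\int_0^1\tr\Big(\xi^a\frac{(q\xi;q)_\infty}{(q^d\xi;q)_\infty}\Big)\frac{dx}x,
\qquad
J(a)=-\tau\,\frac{(q;q)_\infty(q^{a+d};q)_\infty}{(q^a;q)_\infty(q^d;q)_\infty}.
\]
We claim that $I=J$. The regularised integral is invariant under $\xi\mapsto q\xi$,
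which acts as $\exp(\tau\th_x)$ on traces. Applying this to
$\xi^a(\xi;q)_\infty/(q^d\xi;q)_\infty$ gives
\[
(1-q^a)I(a)=(1-q^{a+d})I(a+1).
\]
The function $J$ satisfies the same recursion, so it suffices to treat $a=ms$.

Both $I(ms)$ and $J(ms)$ are $\mathrm B(s,[d]_m)$ times a Laurent series in $\tau$
with coefficients polynomial in $s$. For $I$ this follows from~\eqref{gj}. For $J$
it follows from the Euler--Maclaurin expansion of $(q^a;q)_\infty$ at
$\z_m$~\cite[Lem.~2.2]{GW}. The coefficients of $I(ms)/J(ms)$ are thus rational in
$s$ and periodic, hence constant. Both functions have residue $1$ at $s=0$, which
proves the claim.

Now expand the first factor of~\eqref{integrand} in powers of $t\xi_1\cdots\xi_n$,
and evaluate each integral by the claim. Since
$(q^{d_j};q)_{\ve_j}/(q^{d_j};q)_\infty=1/(q^{\delta_j};q)_\infty$, the result
is~\eqref{period}.
\end{proof}

Write $\Om^\kappa=\Om_{c^\kappa}$ and $h_\kappa=h(c^\kappa)$, and extend by
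$\Om^{\kappa+2r}=t^{-1}\Om^\kappa$. On periods, $\s$ acts by $t\mapsto qt$. Since
$\per$ is injective, \eqref{period} gives the following relations. If the step from
$c^\kappa$ to $c^{\kappa+1}$ raises the entry $a_j$ of $c^\kappa$, then
\be\label{up}
\Om^{\kappa+1}=(1-q^{a_j}\s)\Om^\kappa,\qquad h_{\kappa+1}=h_\kappa+1 .
\ee
If it raises the entry $b_j$, then
\be\label{down}
\Om^\kappa=(1-q^{b_j}\s)\Om^{\kappa+1},\qquad h_{\kappa+1}=h_\kappa-1 .
\ee
Put $\se_j=\Om_{c(j)}$. Up to powers of $t$, these are the $\Om^\kappa$ at which a
step of type~\eqref{up} begins. Let $\Lambda$ be the ring obtained from
$\BZ[q^{\pm1/N},t^{\pm1}]$ by inverting all $1-q^at$ with $a\in\frac1N\BZ$. It maps
to $R_m$ at $q=\z_m$, because $1-\z t$ divides $1-\lambda$ for $\z\in\mu_m$.

\begin{lemma}\label{lem.span}
Every $\s^i\Om^\kappa$ with $i\ge0$ lies in $\sum_j\Lambda\se_j$.
\end{lemma}

\begin{proof}
We use induction on $H=h_\kappa+i$. Work modulo the $\Lambda$-span of the elements
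of smaller $H$, and put $[\kappa]=\s^{H-h_\kappa}\Om^\kappa$ when $h_\kappa\le H$.
If $h_\kappa$ and $h_{\kappa+1}$ are both at most $H$, then~\eqref{up}
or~\eqref{down} gives $[\kappa]\equiv-q^a[\kappa+1]$ for some $a$.

Move forward from $\kappa$. If the height ever exceeds $H$, then just before this
happens we are at an index with height $H$ where a step of type~\eqref{up} begins.
So $[\kappa]$ is congruent to a multiple of some $\se_j$. Otherwise, after $2r$
steps we find $[\kappa]\equiv q^at^{-1}[\kappa]$ for some $a$, so
$[\kappa]\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.basis}}\label{sub.proof}

Let $G^{n-h}\subset V^{[m]}\otimes\BQ$ be the span over $R\otimes\BQ$ of the
$\th^i\om_c$, where $c$ is a cut of $([\a]_m,[\b]_m)$ and $h(c)+i\le h$. This
filtration satisfies Griffiths transversality. By Lemma~\ref{lem.geom} it is finite
and exhaustive, and $G^i\subset F^i\otimes\BQ$. Let $L'_m\subset L_m$ be the modules
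of series in $\tau$, with coefficients in $V_m^{[m]}\otimes\BQ$, that satisfy (H)
for $G$ and for $F$ respectively. By~\eqref{expand}, $\Om_{c,m}\in L_m'$.

\smallskip\noindent\emph{Step 1: the $\se_{j,m}$ generate $L_m'$.}
It suffices to work in $L_m'/\tau L_m'=\gr_GV_m^{[m]}$. Let $Y$ be the span of the
images of the $\se_j$. By Lemma~\ref{lem.span}, $Y$ is stable under $\s$ and
contains the image of every $\Om_c$.

On this quotient $\s=\iota\exp\Theta$. Here $\iota$ is the automorphism
$t\mapsto\z_mt$, and $\Theta$ is the nilpotent linear map induced by $\tau\th$.
Hence $Y$ is stable under $\Theta=\frac1m\log\s^m$, under $\iota$, and under the
projections to the eigenspaces of $\iota$. So $Y$ contains the image of each
summand of~\eqref{expand}. By Proposition~\ref{prop.HD}, this image is $t^k$ times
a polynomial in $\Theta$ with invertible constant term, applied to the class of
$\om_{[c+k]_m}$ in degree $n-h([c+k]_m)$.

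By Lemma~\ref{lem.cuts}, $Y$ therefore contains the classes of all cuts of
$([\a]_m,[\b]_m)$, together with their images under the powers of $\Theta$. These
generate $\gr_G$.

\smallskip\noindent\emph{Step 2: $G=F\otimes\BQ$.}
We have $L_m'[1/\tau]=L_m[1/\tau]$, and $R_m\otimes\BQ$ is a domain. So by Step 1,
$\se_{1,m}\wedge\dots\wedge\se_{r,m}$ is $\tau^{o(m)}$ times a generator of
$\det L_m$, where
\[
o(m)=\sum_i\big(\rk F^iV^{[m]}-\rk G^i\big).
\]
This number depends only on $m\bmod N$.

Suppose $o(m)>0$, and choose a good prime $p\equiv1\bmod N$ with $p\nmid m$. By
Propositions~\ref{prop.HD}, \ref{prop.G} and~\ref{prop.disc}(c), we can write
$\se_{j,m}=\calL u_j$ with $u_j\in W_0[\![y]\!]$. Then $u_1\wedge\dots\wedge u_r$ is
a nonzero power series with integral coefficients. By
Proposition~\ref{prop.disc}(b) it vanishes at every $\z_{mp^k}$, because
$o(mp^k)=o(m)>0$. This contradicts the Weierstrass preparation theorem. Hence
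$o(m)=0$, so $L_m'=L_m$ and $G=F\otimes\BQ$.

\smallskip\noindent\emph{Step 3: integral leading terms.}
There are finitely many $V^{[m]}$. By Step 2, we can enlarge $M$ so that each
$F^{n-h}V^{[m]}$ is spanned over $R$ by the $\th^i\om_c$ with $h(c)+i\le h$.

Now repeat Step 1 in $\gr V_m^{[m]}[1/m]$. Here $\Theta^{n+1}=0$, so the argument
divides only by $m$, by integers up to $n$, and by the constant terms in
Lemma~\ref{lem.lucas}(a). All of these are units. It uses the coefficients of
$D_{c,k}$ only up to order $\tau^n$. These are integral at every good $p\nmid m$ by
Lemma~\ref{lem.lucas}(b), because $\rho_0^{-n}<p$. So the leading terms of the
$\se_j$ generate $\gr V_m^{[m]}[1/m]$ for all $m$ prime to $N$.

\smallskip\noindent\emph{Step 4: the remaining roots of unity.}
Write a general $m$ as $\ell m'$, where $m'$ is its largest divisor prime to $N$.
Define $\Om_{c,m}$ from $\Om_{c,m'}$ by the substitution $q\mapsto q^\ell$,
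$t\mapsto t^\ell$, $\z_{m'}\mapsto\z_{m'}^\ell$. Good primes do not divide $\ell$,
so $q\mapsto q^\ell$ is an isometry of residue discs. The substitution commutes
with $\vphi_p$ and $\s$. Hence (H), (D), (G) and the conclusion of Step 3 hold for
all $m$. With Lemma~\ref{lem.per}, this proves (a).

By Theorem~\ref{thm.proj} and Lemma~\ref{lem.geom}(a), the summand $\calH^{\a,\b}$
is projective of rank $r$, and the $r$ classes $\se_j$ generate it. So they form a
basis, which is (b). In case (c), the $\se_j$ are $\Om^0,\dots,\Om^n$.
By~\eqref{up}, they are related to $\Om,\s\Om,\dots,\s^n\Om$ by a triangular matrix
with units on the diagonal. \qed

\subsection{Proof of Theorem~\ref{thm.mum}}

The upper bound is Theorem~\ref{thm.den}(a). For $m=1$, formula~\eqref{expand}
reads $\Om_1=D(\th)\om$ with $\om=\om_{\a,\b}$. Put
\[
u_k(s)=\prod_{j=1}^r\frac{(\a_j+s)_k}{(1+s)_k},\qquad
C_k(z)=\prod_{j=1}^r\frac{(q^{\a_j}z;q)_k}{(qz;q)_k}.
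\]
The period~\eqref{period} determines $D(s+1)/D(s)$ at all integers $s\ge0$, hence
identically. This gives $D(s+k)u_k(s)=D(s)C_k(q^s)$.

Modulo $s^r$, the series $\sum_ku_k(s)\lambda^{k+s}$ solves the Picard--Fuchs
equation. The horizontal map that sends $\om$ to this solution sends $\Om_1$ to
$\sum_kD(s)C_k(q^s)\lambda^{k+s}$. The coordinates of $\Om_1$ in the basis
$\om,\dots,\th^n\om$ have coefficients in $\BQ[\lambda,(1-\lambda)^{-1}]$, and the
Taylor coefficients of such a function at $\lambda=0$ are bounded by its Gauss
norm.

Suppose that the coefficients of $\Om_1$ have norm $o(j^n)$. By~\eqref{order}, for
each $k$ the coefficient of $s^n$ in $D(s)C_k(q^s)$ then has norm $o(p^{n\nu})$ at
radius $\rho_\nu$, as $\nu\to\infty$.

We claim that the $u_k$ span $\BQ[s]/s^r$. We have $u_k(s)=g(k+s)/g(s)$ with
$g(x)=\prod_j\Gamma(x+\a_j)/\Gamma(x+1)$. Put $\g=\sum_j(\a_j-1)<0$. Then
$g^{(i)}(k)\sim\g(\g-1)\cdots(\g-i+1)k^{\g-i}$ as $k\to\infty$. So the sequences
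$g^{(i)}(k)$ are linearly independent, and the claim follows.

Since $C_k(q^s)=u_k(s)+O(q-1)$, the $C_k$ span $\BQ(q^{1/N})[z]/(z-1)^r$. So some
combination of them with coefficients in $\BZ[q^{1/N}]$ is congruent to
$w\,(z-1)^n$ with $0\ne w\in\BZ[q^{1/N}]$. It follows that
\[
\|w\,D(0)\,(\log q)^n\|_{\rho_\nu}=o(p^{n\nu}).
\]
But $wD(0)$ is a nonzero holomorphic function, so its norm is bounded below as
$\nu\to\infty$. Also $\|\log q\|_{\rho_\nu}\ge p^{\nu-1/(p-1)}$. Gauss norms are
multiplicative, so this is a contradiction. \qed

\subsection{Elliptic curves and the quintic}\label{sub.ex}

For the Legendre data $\a=(\frac12,\frac12)$, $\b=(1,1)$, the sum
in~\eqref{period} for $\Om$ is Shirai's series~\cite{Shirai}. The classes $\Om$ and
$\s\Om$ form a basis, and the coefficients of $\Om_1$ have norm $O(j)$ and not
$o(j)$. For the interlacing data $\a=(\frac16,\frac56)$, $\b=(\frac12,1)$, both
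basis cuts have height $0$. Then $\Om$ and $\s\Om$ have the same leading term at
$q=1$, so the hypothesis in Theorem~\ref{thm.basis}(c) cannot be dropped.

For the quintic data $\a=(\frac15,\frac25,\frac35,\frac45)$, $\b=(1,1,1,1)$, the
classes $\Om,\s\Om,\s^2\Om,\s^3\Om$ form a basis, and the exact exponent of growth
is $3$. In~\cite[\S2.8]{GW} the quintic is deformed differently, by the
coefficients $(q;q)_{5k}/(q;q)_k^5$, which leads to an equation of order $24$. That
class begins with $\om+5(q-1)\th^2\om$. Since $\th^2\om\notin F^2$, it fails (H) and
is not integral.

Finally, take $H^1$ of an elliptic curve over $\BZ[1/M]$. By
Theorem~\ref{thm.den}, the exponent of growth is $1$ at ordinary primes and
$\frac12$ at supersingular ones. The factor $p^2$ cannot occur in the denominator
of $f_{1,j}$ for $j<p(p-1)$. At a supersingular prime $p\ge5$ we have
$\vphi_p^2=-1/p$, so it cannot occur for $j<p^2(p-1)$. This matches the computation
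for the $4_1$ knot in~\cite[\S1.2]{GW}. There, at order $(q-1)^{150}$, the only good
prime that occurs squared is $11$, while the supersingular prime $7$ occurs only to
the first power. We have not proved that the class of the $4_1$ knot is integral.

\end{document}
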